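# The Giné–Koltchinskii theorem on graph Laplacians via the trapezoidal rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,X_2,\dots$ be independent uniform points on a compact $d$-dimensional submanifold $M$ of $\mathbf R^m$. Giné and Koltchinskii proved that the Gaussian graph Laplacian with bandwidth $h_n$ converges almost surely to the Laplace–Beltrami operator divided by the volume of $M$. The convergence is uniform over $M$ and over classes of functions with three bounded derivatives, at the rate $\sqrt{\log h_n^{-1}/(nh_n^{d+2})}$. We give a short, self-contained proof under their hypotheses. The bias is obtained from one formula, which combines the trapezoidal rule on a chord with Green's formula. The random error requires only Markov's inequality and a union bound. Their functional central limit theorem follows as well.

## 1. Introduction

Many methods for analyzing data on an unknown manifold rest on the fact that the Laplacian of a weighted graph on the sample approximates the Laplacian of the manifold. Let $M$ be a smooth compact submanifold of $\mathbf R^m$ without boundary, of dimension $1\le d<m$. Let $\mu$ be its volume measure, $|\mu|=\mu(M)$, and $\Delta_M=\operatorname{div}\nabla$. For i.i.d. points $X_i$ with law $\mu/|\mu|$, the *empirical graph Laplacian* is

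$$\Delta_{h,n}f(p)=\frac1{nh^{d+2}}\sum_{i=1}^nK\Big(\frac{X_i-p}{h}\Big)\big(f(X_i)-f(p)\big),\qquad K(u)=\frac{e^{-\|u\|^2/4}}{(4\pi)^{d/2}}.$$

Early consistency results are due to Belkin and Niyogi [2] and to Hein, Audibert and von Luxburg [9]. The main theorem of Giné and Koltchinskii [7, Theorem 5.1] states that

$$\sup_{f\in\mathcal F}\sup_{p\in M}\Big|\Delta_{h_n,n}f(p)-\frac1{|\mu|}\Delta_Mf(p)\Big|=O\Bigg(\sqrt{\frac{\log h_n^{-1}}{nh_n^{d+2}}}\Bigg)\quad\text{a.s.}$$

if $\mathcal F$ has uniformly bounded derivatives up to order three, $h_n\to0$, $nh_n^{d+2}/\log h_n^{-1}\to\infty$ and $nh_n^{d+4}/\log h_n^{-1}\to0$. It also gives uniform consistency, without the last condition, for bounded classes with equicontinuous second derivatives.

The proof in [7] builds a uniformly controlled family of normal coordinates, expands the volume element and the chord length in them, and truncates the kernel. It then uses VC classes and Talagrand's inequality. Guérin, Nguyen and Tran [8] allow general kernels and densities, again using normal coordinates and VC theory. For compactly supported kernels, Calder [3] and Calder and García Trillos [4] reduce the probabilistic part to Bernstein's inequality. The bias is still computed by expansions in coordinates adapted to the base point: tangent-plane coordinates in [6], and normal coordinates in [4] and in recent work such as [1].

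Our aim is to remove that computation. The trapezoidal rule on the chord from $p$ to $x$ gives

$$f(x)-f(p)=\tfrac12\langle\nabla f(x),x-p\rangle+\tfrac12\langle\nabla f(p),x-p\rangle+O(\|x-p\|^3).$$

After integration against the kernel, Green's formula turns the first term exactly into an average of $\Delta_Mf$. Two unknown quantities remain: the mass of the kernel and its tangential first moment. The same formula determines both, when applied to $\|x-p\|^2$ and to linear functions. The proof therefore needs no geodesics, no expansion of the metric or the volume element, and no truncation of the kernel. It also needs no empirical process theory.

Several ingredients come from earlier work. The closest is the point integral method of Shi and Sun [13], where Green's formula is applied to the kernel in the same way. They then integrate by parts a second time, against a vector field built from local parametrizations, and obtain $L^2$ estimates. The trapezoidal rule makes that step unnecessary. Extension along normals is the basis of the closest point method [12]. Differentiating a Gaussian integral in its scale is familiar from Huisken's monotonicity formula [10]. Uniformity in $f$ is obtained by Taylor expansion, as in [7] and [3], and uniformity in $p$ by a standard net argument, as in [2, 5]. The contribution here is the proof of Theorem 3.1 and the resulting short route to the whole theorem.

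Both parts of [7, Theorem 5.1] are proved in Theorem 5.1. The functional central limit theorem of [7] is Theorem 4.2, which is not needed for the main result. We do not treat the exact limiting constant stated without proof in [7, Theorem 5.2].

## 2. Geometric preliminaries

Let $P_p$ be the orthogonal projection onto $T_pM\subset\mathbf R^m$. We write $\nabla$ for the gradient on $M$, and primes for derivatives in $\mathbf R^m$. As in [7], we consider two conditions on a class $\mathcal F$ of functions on $M$, expressed in a fixed finite atlas.

- **(F2)** The derivatives of order at most two are uniformly bounded and equicontinuous.
- **(F3)** The derivatives of order at most three are uniformly bounded.

Condition (F3) implies (F2), and we assume (F2) unless stated otherwise. Throughout, $0<h\le1$. The constants $C$, and those in $O(\cdot)$, depend only on $M$ and $\mathcal F$.

By the tubular neighborhood theorem [11, Chapter 6], $M$ has an open neighborhood $N$ in $\mathbf R^m$ with a smooth retraction $\pi:N\to M$ that is constant along short normal segments. Fix $\zeta\in C_c^\infty(N)$ equal to $1$ near $M$, and extend each $f$ to $\mathbf R^m$ by $\bar f=\zeta\cdot(f\circ\pi)$. Then

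$$\bar f'(x)=\nabla f(x)\quad\text{for }x\in M.$$

By the chain rule, the extensions have uniformly bounded derivatives up to order two, and their Hessians are uniformly equicontinuous. Put

$$\omega(t)=t+\sup_{f\in\mathcal F}\ \sup_{\|x-y\|\le t}\|\bar f''(x)-\bar f''(y)\|.$$

Then $\omega(t)\to0$ as $t\to0$, and $\omega(t)\le Ct$ under (F3). Subdividing a segment shows that

$$\omega(sh)\le(1+s)\,\omega(h),\qquad s\ge0.\tag{2.1}$$

We also need the following standard formula. If $g\in C^2(\mathbf R^m)$ and $g'(p)\in T_pM$, then

$$\Delta_Mg(p)=\operatorname{tr}\big(P_p\,g''(p)\big).\tag{2.2}$$

Indeed, on $M$ we have $\nabla g=g'-\nu$, where $\nu$ is a normal field with $\nu(p)=0$. Differentiating $P_x\nu(x)=0$ at $p$ in a tangent direction $e$ gives $P_p\partial_e\nu=0$. So $\nu$ contributes nothing to $\Delta_Mg(p)=\sum_i\langle\partial_{e_i}\nabla g,e_i\rangle$, where $(e_i)$ is an orthonormal basis of $T_pM$.

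**Lemma 2.1.** *For $f\in\mathcal F$, $p,x\in M$ and $z=x-p$,*

$$\big|f(x)-f(p)-\tfrac12\langle\nabla f(x)+\nabla f(p),z\rangle\big|\le\|z\|^2\omega(\|z\|),\tag{2.3}$$

$$\big|f(x)-f(p)-\langle\nabla f(p),z\rangle-\tfrac12\bar f''(p)(z,z)\big|\le\|z\|^2\omega(\|z\|),\tag{2.4}$$

$$|\Delta_Mf(x)-\Delta_Mf(p)|\le C\omega(\|z\|).\tag{2.5}$$

*Proof.* Let $\varphi(t)=\bar f(p+tz)$. Integration by parts shows that the expressions inside the absolute values in (2.3) and (2.4) equal

$$\int_0^1(c-t)\big(\varphi''(t)-\varphi''(0)\big)\,dt$$

with $c=\frac12$ and $c=1$, respectively. Both bounds follow from $|\varphi''(t)-\varphi''(0)|\le\|z\|^2\omega(\|z\|)$. For (2.5), apply (2.2) to $\bar f$ at $x$ and at $p$, and note that the smooth map $x\mapsto P_x$ is Lipschitz on $M$. $\square$

The only integrals we estimate in charts are those of the next lemma. Its limit statement requires neither a rate nor uniformity in $p$.

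**Lemma 2.2.** *Let $G:\mathbf R^m\to\mathbf R$ be continuous, with $G(u)e^{\|u\|^2/8}$ bounded. Then*

$$I_h(p)=h^{-d}\int_MG\Big(\frac{x-p}h\Big)\,d\mu(x)$$

*is bounded uniformly in $h$ and $p\in M$. For each fixed $p$, $I_h(p)\to\int_{T_pM}G(v)\,dv$ as $h\to0$.*

*Proof.* Each $y\in M$ has a neighborhood $\chi(B)$, where $B$ is a closed ball about $0\in\mathbf R^d$ and $\chi$ is a smooth parametrization with $\chi(0)=y$ and $\chi'(0)$ isometric. Shrinking $B$, we may assume $\|\chi(v)-\chi(w)\|\ge\|v-w\|/2$ on $B$. The Jacobian $J$ of $\chi$ is continuous, and $J(0)=1$.

Let $\chi(w)$ be a point of $\chi(B)$ nearest to $p$. Then $\|v-w\|\le4\|\chi(v)-p\|$ for all $v\in B$. The contribution of $\chi(B)$ to $I_h(p)$ is therefore bounded by a constant times

$$h^{-d}\int_{\mathbf R^d}e^{-\|v-w\|^2/(128h^2)}\,dv=(128\pi)^{d/2}.$$

Finitely many such neighborhoods cover $M$, which proves boundedness.

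For the limit take $y=p$. The set $M\setminus\chi(B)$ is at positive distance from $p$, so its contribution tends to $0$. What remains is $\int_{B/h}G\big((\chi(hv)-p)/h\big)J(hv)\,dv$, and dominated convergence applies. $\square$

## 3. Approximation of the Laplacian by kernel averages

Given $p\in M$ and $h$, write $u=(x-p)/h$ and $k(x)=h^{-d}K(u)$. Define

$$L_hf(p)=h^{-2}\int_Mk(x)\big(f(x)-f(p)\big)\,d\mu(x),$$

so that $E\Delta_{h,n}f(p)=L_hf(p)/|\mu|$.

**Theorem 3.1.** *For all $f\in\mathcal F$, $p\in M$ and $0<h\le1$,*

$$|L_hf(p)-\Delta_Mf(p)|\le C\omega(h).$$

*Proof.* Introduce the mass and the scaled first moment of the kernel,

$$\theta(h)=\int_Mk\,d\mu,\qquad b(h)=h^{-2}\int_Mk\,(x-p)\,d\mu.$$

The gradient of $k$ in $\mathbf R^m$ is $-k\,(x-p)/(2h^2)$, and $\nabla f$ is tangent to $M$. Green's formula $\int_Mk\,\Delta_Mf\,d\mu=-\int_M\langle\nabla k,\nabla f\rangle\,d\mu$ thus reads

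$$\frac1{2h^2}\int_Mk\,\langle\nabla f(x),x-p\rangle\,d\mu=\int_Mk\,\Delta_Mf\,d\mu.\tag{3.1}$$

Multiply the trapezoidal formula (2.3) by $k/h^2$ and integrate. Then use (3.1), and replace $\Delta_Mf(x)$ by $\Delta_Mf(p)$ using (2.5). By (2.1) and Lemma 2.2, the total error is at most

$$\omega(h)\int_Mk\,(\|u\|^2+C)(1+\|u\|)\,d\mu=O(\omega(h)).$$

Hence

$$L_hf(p)=\theta(h)\,\Delta_Mf(p)+\tfrac12\langle\nabla f(p),b(h)\rangle+O(\omega(h)).\tag{3.2}$$

This holds for every class satisfying (F2), and $\theta$ and $b$ do not depend on the class. We apply it to the functions $\langle a,x\rangle$ with $\|a\|\le1$ and $\|x-y\|^2$ with $y\in M$. They form a class satisfying (F3), so for them the error in (3.2) is $O(h)$, uniformly in $p$.

First take $f(x)=\langle a,x\rangle$, with $a$ a unit vector in $T_pM$. Then $L_hf(p)=\langle a,b(h)\rangle$, $\nabla f(p)=a$, and $\Delta_Mf(p)=0$ by (2.2). So (3.2) becomes $\langle a,b(h)\rangle=\frac12\langle a,b(h)\rangle+O(h)$. That is,

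$$\|P_p\,b(h)\|=O(h).\tag{3.3}$$

Next take $f(x)=\|x-p\|^2$. Then $\nabla f(p)=0$, and $\Delta_Mf(p)=2d$ by (2.2). So (3.2) becomes $\int_Mk\|u\|^2d\mu=2d\,\theta(h)+O(h)$. Since $h\,\partial_hk=(\frac12\|u\|^2-d)k$, this says precisely that $h\,\theta'(h)=O(h)$. Thus $\theta'$ is bounded on $(0,1]$, uniformly in $p$. Lemma 2.2 gives $\theta(0+)=\int_{T_pM}K=1$, whence

$$\theta(h)=1+O(h).\tag{3.4}$$

Substitute (3.3) and (3.4) into (3.2), recalling that $\nabla f(p)\in T_pM$ and $h\le\omega(h)$. $\square$

## 4. Approximation by graph Laplacians at a point

The random error is controlled by finitely many kernel sums that do not involve $f$. Put

$$G_1(u)=K(u)\,u,\qquad G_2(u)=K(u)\,u\otimes u,\qquad G_3(u)=K(u)\,\|u\|^2(1+\|u\|),$$

and let $\mathcal G$ be the finite set of their scalar entries. With $U_i=(X_i-p)/h$, define

$$Z_n(G,p)=\frac1{nh^d}\sum_{i=1}^n\big(G(U_i)-EG(U_i)\big),\qquad D_n(p)=\max_{G\in\mathcal G}|Z_n(G,p)|.$$

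Each $G\in\mathcal G$ is bounded and Lipschitz on $\mathbf R^m$. By Lemma 2.2,

$$E|G(U_i)|+EG(U_i)^2\le Ch^d.\tag{4.1}$$

**Proposition 4.1.** *For every sample, every $f\in\mathcal F$ and every $p\in M$,*

$$\Big|\Delta_{h,n}f(p)-\frac1{|\mu|}\Delta_Mf(p)-\frac1h\langle\nabla f(p),Z_n(G_1,p)\rangle\Big|\le C\big(\omega(h)+D_n(p)\big).$$

*Proof.* By (2.4) and (2.1),

$$h^{-2}K(U_i)\big(f(X_i)-f(p)\big)=h^{-1}\langle\nabla f(p),G_1(U_i)\rangle+\tfrac12\operatorname{tr}\big(\bar f''(p)G_2(U_i)\big)+R_i,$$

where $|R_i|\le\omega(h)G_3(U_i)$. Subtract expectations, sum over $i$, and divide by $nh^d$. The left side becomes $\Delta_{h,n}f(p)-L_hf(p)/|\mu|$. On the right, the first term becomes the linear term in the statement, and the second is $O(D_n(p))$. By (4.1), the remainders contribute at most

$$\frac{\omega(h)}{nh^d}\sum_{i=1}^n\big(G_3(U_i)+EG_3(U_i)\big)\le\omega(h)\big(D_n(p)+C\big).$$

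Since $\omega(h)\le C$, Theorem 3.1 completes the proof. $\square$

**Theorem 4.2** ([7, Theorem 4.2]). *Fix $p\in M$. Let $\mathcal F$ be a uniformly bounded class of measurable functions satisfying (F3) in a neighborhood of $p$. If $nh_n^d\to\infty$ and $nh_n^{d+4}\to0$, then*

$$\sqrt{nh_n^{d+2}}\Big(\Delta_{h_n,n}f(p)-\frac1{|\mu|}\Delta_Mf(p)\Big),\qquad f\in\mathcal F,$$

*converges in law in $\ell^\infty(\mathcal F)$ to $\sigma\langle\nabla f(p),Z\rangle$. Here $Z$ is standard normal in $T_pM$ and $\sigma^2=(8\pi)^{-d/2}/|\mu|$.*

*Proof.* Write $h=h_n$; the hypotheses imply $h\to0$. Multiplying every $f$ by a fixed smooth cutoff equal to $1$ near $p$ changes the process by $O(h^{-d-3}e^{-c/h^2})$ for some $c>0$. So we may assume (F3) on all of $M$.

By (4.1), $ED_n(p)\le C(nh^d)^{-1/2}$. Proposition 4.1 then shows that the process equals $\langle\nabla f(p),W_n\rangle$, where $W_n=\sqrt{nh^d}\,Z_n(G_1,p)$, up to an error that is $O_P(\sqrt{nh^{d+4}}+h)=o_P(1)$ uniformly in $f$.

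The vector $W_n$ is a sum of i.i.d. centered vectors of norm at most $C(nh^d)^{-1/2}\to0$. By Lemma 2.2 and (4.1), its covariance tends to

$$\frac1{|\mu|}\int_{T_pM}K(v)^2\,v\otimes v\,dv=\sigma^2P_p.$$

Lindeberg's theorem gives $W_n\to\sigma Z$ in law. Finally, $w\mapsto(\langle\nabla f(p),w\rangle)_{f\in\mathcal F}$ is continuous from $\mathbf R^m$ to $\ell^\infty(\mathcal F)$. $\square$

## 5. Uniform approximation by graph Laplacians

We now prove the main theorem.

**Theorem 5.1.** *Suppose that $h_n\to0$ and $nh_n^{d+2}/\log h_n^{-1}\to\infty$, and put $\varepsilon_n=\sqrt{\log h_n^{-1}/(nh_n^{d+2})}$. If $\mathcal F$ satisfies (F2), then almost surely, for all large $n$,*

$$\sup_{f\in\mathcal F}\sup_{p\in M}\Big|\Delta_{h_n,n}f(p)-\frac1{|\mu|}\Delta_Mf(p)\Big|\le C\big(\omega(h_n)+\varepsilon_n\big).\tag{5.1}$$

*In particular, the left side tends to $0$ almost surely. If moreover $\mathcal F$ satisfies (F3) and $nh_n^{d+4}/\log h_n^{-1}\to0$, then the left side is $O(\varepsilon_n)$ almost surely.*

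*Proof.* Write $h=h_n$ and $\lambda=\sqrt{\log n/(nh^d)}$. Since

$$\log n=\log(nh^{d+4})+(d+4)\log h^{-1}\le nh^{d+4}+(d+4)\log h^{-1},$$

we have

$$\lambda/h\le h+\sqrt{d+4}\;\varepsilon_n.\tag{5.2}$$

In particular $\lambda\to0$, and so $nh\ge nh^d\ge1$ for large $n$. By Proposition 4.1, the left side of (5.1) is at most $C\big(\omega(h)+h^{-1}\sup_pD_n(p)\big)$. In view of (5.2), it suffices to show that almost surely, for all large $n$,

$$\sup_{p\in M}D_n(p)\le C\lambda.\tag{5.3}$$

Fix $G\in\mathcal G$ and let $S(p)=nh^dZ_n(G,p)$. This is a sum of $n$ i.i.d. centered variables, bounded by $C$ and with variance at most $Ch^d$. Since $\lambda\to0$ and $e^y\le1+y+y^2$ for $|y|\le1$, there is a constant $C_1$ such that, for large $n$ and every $p$,

$$Ee^{\pm\lambda S(p)}\le\exp(C_1\lambda^2nh^d)=n^{C_1}.$$

With $A=C_1+2m+2$, Markov's inequality gives

$$\Pr\big\{|S(p)|>A\lambda^{-1}\log n\big\}\le2n^{-2m-2}.$$

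Being bounded in $\mathbf R^m$, the set $M$ contains an $n^{-2}$-net with at most $Cn^{2m}$ points. By the union bound and the Borel–Cantelli lemma, almost surely $|S|\le A\lambda^{-1}\log n$ on this net for all large $n$. Because $G$ is Lipschitz, $S$ has Lipschitz constant at most $Cn/h\le Cn^2$. Hence

$$\sup_{p\in M}|S(p)|\le A\lambda^{-1}\log n+C\le(A+1)\,\lambda\,nh^d$$

for all large $n$. As $\mathcal G$ is finite, this proves (5.3), and with it (5.1).

Under (F3) we have $\omega(h)\le Ch$, and the additional bandwidth condition says exactly that $h=o(\varepsilon_n)$. This gives the last assertion. $\square$

## References

[1] Bae, E. and Polonik, W. (2026). Kernel smoothing on manifolds. arXiv:2601.16777.

[2] Belkin, M. and Niyogi, P. (2008). Towards a theoretical foundation for Laplacian-based manifold methods. *J. Comput. System Sci.* **74**, 1289–1308. Conference version in COLT 2005.

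[3] Calder, J. (2019). The game theoretic $p$-Laplacian and semi-supervised learning with few labels. *Nonlinearity* **32**. arXiv:1711.10144.

[4] Calder, J. and García Trillos, N. (2022). Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs. *Appl. Comput. Harmon. Anal.* **60**. arXiv:1910.13476.

[5] Calder, J., García Trillos, N. and Lewicka, M. (2022). Lipschitz regularity of graph Laplacians on random data clouds. *SIAM J. Math. Anal.* **54**. arXiv:2007.06679.

[6] Coifman, R. R. and Lafon, S. (2006). Diffusion maps. *Appl. Comput. Harmon. Anal.* **21**, 5–30.

[7] Giné, E. and Koltchinskii, V. (2006). Empirical graph Laplacian approximation of Laplace–Beltrami operators: Large sample results. In *High Dimensional Probability*, IMS Lecture Notes Monogr. Ser. **51**, 238–259. arXiv:math/0612777.

[8] Guérin, H., Nguyen, D.-T. and Tran, V. C. (2022). Strong uniform convergence of Laplacians of random geometric and directed kNN graphs on compact manifolds. arXiv:2212.10287.

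[9] Hein, M., Audibert, J.-Y. and von Luxburg, U. (2005). From graphs to manifolds: weak and strong pointwise consistency of graph Laplacians. In *Learning Theory (COLT 2005)*, 470–485. Springer.

[10] Huisken, G. (1990). Asymptotic behavior for singularities of the mean curvature flow. *J. Differential Geom.* **31**, 285–299.

[11] Lee, J. M. (2013). *Introduction to Smooth Manifolds*, 2nd ed. Springer.

[12] Ruuth, S. J. and Merriman, B. (2008). A simple embedding method for solving partial differential equations on surfaces. *J. Comput. Phys.* **227**, 1943–1961.

[13] Shi, Z. and Sun, J. (2014). Convergence of the point integral method for Poisson equation on point cloud. arXiv:1403.2141.
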